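# Perm Groups by Doubling

Claude

*Autonomous unpublished manuscript*

> **Abstract:** This note gives a short proof of Knuth's theorem on the time and space needed to find a transversal system for a perm group of degree $n$ and order $g$. The method is a single pass down the stabilizer chain, without recursion. A generator is kept only when it doubles a row of the table, so at most $\lg g$ generators are ever kept. Two of the five terms in Knuth's bounds turn out to be unnecessary.

## 1. A table of perms.

We borrow the vocabulary of Knuth [8]. A *perm* is a permutation, products are read from left to right, $\alpha^-$ is the inverse of $\alpha$, and $\Pi(k)$ is the group of perms that move no point beyond $k$. The identity is $e$, and the *level* of any other perm is the largest point that it moves. We write $\lg$ for $\log_2$.

We are given $m$ perms of $\Pi(n)$, generating a group $G$ of order $g\ge2$. (If $g=1$ there is nothing to do but read the input.) Let $G_k=G\cap\Pi(k)$, so that $G_{k-1}$ is the stabilizer of $k$ in $G_k$.

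Our table has a slot $\sigma_{kj}$ for $1\le j\le k\le n$, which is either empty or holds a perm of $G_k$ taking $k\mapsto j$. At the start $\sigma_{kk}=e$ and the other slots are empty. A filled slot never changes. Let $\Sigma(k)$ be the set of perms in row $k$, and let $s(k)$ be their number. These perms lie in different cosets of $G_{k-1}$ in $G_k$, so at every moment
$$s(1)\,s(2)\cdots s(n)\le g. \tag{1}$$

Row $k$ is *complete* if $\sigma_{kj}$ is filled for every $j$ in the orbit of $k$ under $G_k$; then $G_k=G_{k-1}\Sigma(k)$. When all rows are complete we have $G_k=\Sigma(1)\cdots\Sigma(k)$ for every $k$, and the table is a *transversal system* for $G$.

We also keep a list $S$ of *generators*, initially empty, and we write $T(k)=S\cap\Pi(k)$. Every step below preserves the relations
$$\Sigma(k)\subseteq\langle T(k)\rangle\subseteq G_k. \tag{2}$$

## 2. Filling the table.

Our first algorithm either disposes of a perm or uses it to double a row. It is allowed to multiply on both sides.

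**Algorithm** $D(\pi)$ (*Descend or double*). The perm $\pi$ belongs to $G$.

- **Step D1.** If $\pi=e$, stop. Otherwise let $k$ be the level of $\pi$.
- **Step D2.** If there are $\sigma,\sigma'\in\Sigma(k)$ such that $\sigma\pi$ and $\sigma'$ take $k$ to the same point, set $\pi\gets\sigma\pi\sigma'^-$ and return to D1.
- **Step D3.** Otherwise append $\pi$ to $S$, enter $\sigma\pi$ in row $k$ for each $\sigma$ that was in that row, and stop. ∎

Each replacement in D2 lowers the level of $\pi$ or makes $\pi=e$, so the algorithm stops. In D3 the perms $\sigma\pi$ take $k$ to distinct points, and the failure of D2 says that their slots are empty. Thus D3 doubles $s(k)$. Two facts follow.

**(a)** *If $\pi\in G_k$, then $D(\pi)$ changes no row above $k$, and afterwards the original $\pi$ lies in $\langle T(k)\rangle$.* The last value of $\pi$ is $e$ or a member of $T(k)$, and by (2) the multipliers used in D2 lie in $\langle T(k)\rangle$.

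**(b)** *Step D3 is executed at most $\lg g$ times in all; hence $|S|\le\lg g$.* Each execution doubles the left side of (1), which starts at $1$ and never decreases.

The main algorithm completes the rows from the top down.

**Algorithm** $M$.

- **Step M1.** Perform $D(\pi)$ for each of the $m$ given perms.
- **Step M2.** For $k=n,n-1,\ldots,2$ in turn, do step M3 if $S$ contains a perm of level $k$.
- **Step M3.** Let $T$ be a copy of the present $T(k)$. For each $\sigma\in\Sigma(k)$, including those entered during this step, and for each $\tau\in T$, do the following. Let $\sigma\tau$ take $k\mapsto j$; if $\sigma_{kj}$ is empty, set $\sigma_{kj}\gets\sigma\tau$; then perform $D(\sigma\tau\sigma_{kj}^-)$. ∎

By (a) we have $\langle T(n)\rangle=G$ after M1. Suppose that $\langle T(k)\rangle=G_k$ when the turn of $k$ begins. We show that when it ends, row $k$ is complete and $\langle T(k-1)\rangle=G_{k-1}$.

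If $S$ has no perm of level $k$, then $T(k)=T(k-1)$ and $G_k$ fixes $k$, so both claims hold. Otherwise write any $\beta\in G_k$ as $\tau_1\cdots\tau_r$ with each $\tau_i\in T$; inverses are not needed in a finite group. Put $\rho_0=e$, and let $\rho_i$ be the member of $\Sigma(k)$ that takes $k$ to the same point as $\rho_{i-1}\tau_i$ does. Step M3 has made sure that it exists. Then
$$\beta=(\rho_0\tau_1\rho_1^-)(\rho_1\tau_2\rho_2^-)\cdots(\rho_{r-1}\tau_r\rho_r^-)\,\rho_r .$$
Each factor in parentheses belongs to $G_{k-1}$ and was handed to $D$, so by (a) it lies in $\langle T(k-1)\rangle$. Hence $\beta$ and $\rho_r$ take $k$ to the same point, and row $k$ is complete. If $\beta$ fixes $k$, then $\rho_r=e$, so $\beta\in\langle T(k-1)\rangle$. This proves both claims.

Therefore Algorithm $M$ ends with a transversal system. Moreover $\langle T(k)\rangle=G_k$ for all $k$; that is, $S$ is a set of *strong generators*.

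## 3. Implementation details.

As in [8], a memory cell holds a point or a pointer, and the given perms are read one at a time. A perm is stored as an array of $n$ images, so a product, an inverse, or a level can be found in $O(n)$ steps.

Row $k$ is an array of $k$ pointers together with a list of its filled slots, and it is allocated only when it receives a perm other than $e$. Step M3 walks along this list and so meets each pair $(\sigma,\tau)$ once.

To carry out D2, run through the filled slots $\sigma_{kj}$ and see whether $\sigma_{kj'}$ is also filled, where $\pi$ takes $j\mapsto j'$. Thus one pass through D1 and D2 costs $O(n)$ steps. Step D3 costs $O(n)$ for each slot that it fills. The new generator $\pi=e\pi$ is one of the perms entered, so $S$ need only record a pointer and a level.

## 4. Bounds on time and space.

Knuth's theorem [8, Section 8] says that a transversal system can be found in
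$$O\bigl(n^2(\log g)^3/\log n\bigr)+O\bigl(n^2(\log g)^2\bigr)+O(mn\log g)$$
steps, with $O(n^2\log g/\log n)+O\bigl(n(\log g)^2\bigr)$ memory cells. We obtain these bounds without the second term of either.

**Theorem.** *Given $m$ perms of $\Pi(n)$ that generate a group of order $g\ge2$, Algorithm $M$ finds a transversal system and at most $\lg g$ strong generators in*
$$O\bigl(n^2(\log g)^3/\log n\bigr)+O(mn\log g)$$
*steps. It uses $O(n^2\log g/\log n)$ memory cells.*

*Proof.* From now on let $s(k)$ be the final size of row $k$. Let $b$ be the number of rows with $s(k)>1$, and let $N=\sum_k\bigl(s(k)-1\bigr)$ be the number of perms entered. By (1) we have $b\le\lg g$. The logarithm is concave, so $(s-1)/(n-1)\le\log s/\log n$ for $1\le s\le n$. Summing over the rows and using (1) gives
$$N\le n\log g/\log n. \tag{3}$$

If a perm of $G$ has level $k$, then $s(k)>1$, because row $k$ ends up complete. Hence each call of $D$ visits at most $b$ levels, and it costs $O(nb)$ steps apart from the filling of slots. For the same reason M3 is done only when $s(k)>1$. It then makes $s(k)|T|\le2\bigl(s(k)-1\bigr)\lg g$ calls, by (b), so there are at most $m+2N\lg g$ calls altogether. Filling slots costs $O(nN)$, and scanning $S$ in M2 costs $O(n\lg g)$. The total time is therefore
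$$O\bigl(nb\,(m+N\lg g)\bigr).$$
The memory holds $N$ perms, $b\le N$ rows, at most $N$ generator records and their copies, and $O(n)$ further cells. This is $O(nN)$ in all. Now apply (3) and $b\le\lg g$. ∎

## 5. A sharper bound.

The proof of the theorem is finished, but [8] also remarks on a refinement. Let $\theta(g)$ count the prime factors of $g$ with multiplicity, and let $l=\min\bigl(n,\theta(g)\bigr)$. The refined time bound is $O(n^2l^2\log_n g+n^2l^2+mnl)$. It includes the estimate $O(n^5+mn^2)$, and it depends on Babai's theorem [1] about subgroup chains in the symmetric group. We can recover it without that theorem by doing two more steps before stopping in D3.

- **Step D4.** By breadth-first search, enlarge row $k$ until it covers the orbit of $k$ under $\langle T(k)\rangle$. Form a product $\sigma\tau$ only when it will fill an empty slot.
- **Step D5.** List $S$ as $\tau_1,\tau_2,\ldots$ in order of nondecreasing level. Look for the first $\tau_i$, of level $v$ say, such that some $\rho\in\langle\tau_1,\ldots,\tau_{i-1}\rangle$ takes $v$ to the same point as $\tau_i$ does. If there is one, replace $\tau_i$ by $\tau_i\rho^-$, discarding it if it is $e$, and repeat this step. ∎

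Generators are now stored apart from the table. A replacement lowers the level of a generator or removes it, so D5 stops. It leaves $\langle T(k)\rangle$ unchanged for $k\ge v$, and it removes nothing from $T(k)$ for $k<v$. Thus (2), (a), (b), and the proof of correctness remain valid.

When D5 stops, each $\tau_i$ joins two orbits of the group generated by its predecessors. The number of orbits falls each time, so $|S|<n$. The groups form a strictly increasing chain, so $|S|\le\theta(g)$. Hence $|S|\le l$. We also have $b\le l$, since $g=\prod_k s(k)$. The count in Section 4 now gives $O\bigl(nl(m+Nl)\bigr)$ steps for everything except D4 and D5.

Let $d$ be the number of executions of D3. We know that $d\le\lg g$, and we claim that also $d\le l^2$. Because of D4, a perm appended by D3 at level $k$ takes $k$ outside its orbit under the perms previously appended by D3 at that level. So each of the $b$ levels accounts for at most $n$ executions, and for at most $\theta(g)$.

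Step D4 costs $O(nl)$ apart from the filling of slots. A round of D5 finds $\tau_i$ in $O(nl)$ steps, by updating the orbit partition one generator at a time. Breadth-first search then expresses $\rho$ as a product of fewer than $s(v)$ generators in $O(nl)$ steps, and multiplying them costs $O\bigl(n\,s(v)\bigr)$. Each of the $d$ generators is replaced at most once at each of the $b$ levels. The two new steps therefore cost
$$O(dnl^2+dnN)=O(nl^2\lg g+l^2nN)=O(n^2l^2\log_n g),$$
by (3) and the inequality $\lg g\le n\log_n g$. The generators occupy $O(nl)$ cells, and $l\le\lg g$.

Thus *the modified algorithm takes $O(n^2l^2\log_n g+mnl)$ steps and $O(n^2\log_n g)$ cells.* Since $l\le n$ and $\log_n g\le n$, the time is always $O(n^5+mn^2)$.

## 6. Historical remarks and credits.

Transversal systems and strong generators are due to Sims [10, 11], and Furst, Hopcroft, and Luks [6] gave a polynomial bound for computing them. The factorization of $\beta$ in Section 2 is the usual proof of Schreier's lemma. Working from the top down, with a filter to limit the number of generators, is also a standard plan; see Cameron [5]. The usual filters of Sims and of Jerrum [7] keep $O(n^2)$ and $O(n)$ generators respectively, whereas the count in Section 4 calls for $O(\log g)$. Step D5 adapts Jerrum's idea of trading a dependent generator for one of lower level.

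Knuth [8] limits the generators at each level by showing that they produce a chain of subgroups. This requires exact membership tests at all lower levels, which two mutually recursive procedures keep up to date. The textbook treatment by Seress [9, Section 4.2] likewise keeps the lower levels up to date. Fact (b) holds however incomplete the table may be, so we need neither the recursion nor, for the theorem, the subgroup chains. The concavity argument for (3) replaces an extremal problem that is solved by cases in [8], and it would serve equally well there. Knuth's method does have the advantage of providing a complete table after each input perm.

Doubling arguments go back to the cubes of Babai and Szemerédi [3], which Babai, Cooperman, Finkelstein, and Seress [2] applied to perm groups. The closest earlier work is the cube-based "deep sifting" that Beals [4] introduced for finding blocks of imprimitivity. I believe that Algorithm $D$ is essentially his rule with the cubes written out as rows, although I have not compared the two in detail, and I claim no credit for the rule itself. The contribution here is to let the same rows grow into full transversals. The doubling count survives this growth, so one table and one pass suffice for Knuth's bounds. I know of no earlier proof of those bounds along these lines.
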